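\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\br}{\langle\,,\,\rangle}
\newcommand{\Det}{\operatorname{Det}_\tau}
\newcommand{\Tr}{\operatorname{Tr}_\tau}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Wh}{\operatorname{Wh}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The $L^2$ Cheeger--M\"uller theorem]{The $L^2$ Cheeger--M\"uller theorem without the Witten deformation}
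\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Braverman, Carey, Farber and Mathai: for a unimodular flat Hilbertian bundle over a closed odd dimensional manifold, the analytic and the combinatorial $L^2$ torsions are the same element of the determinant line of the extended cohomology. No determinant class condition is needed. A cutting and pasting formula for the ratio of the torsions is derived from the Ray--Singer variation formula and a factorization of the $2\times2$ rotation matrix. By Morse theory this formula forces the ratio to be one. The classical Cheeger--M\"uller theorem is not used and is obtained as a special case.
\end{abstract}
\maketitle

\section{Introduction}

D.~Ray and I.~Singer \cite{RS} defined the analytic torsion and conjectured that it equals the Reidemeister torsion. J.~Cheeger \cite{Ch} and W.~M\"uller \cite{Mu78} proved this by following the ratio of the two torsions through a sequence of surgeries, and M\"uller \cite{Mu93} later treated unimodular representations. Other proofs use gluing formulas for the analytic torsion (S.~Vishik \cite{Vi}, A.~Hassell \cite{Ha}) or the Witten deformation (J.-M.~Bismut and W.~Zhang \cite{BZ}). A particularly short proof of the second kind is due to M.~Braverman \cite{Br}.

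The $L^2$ torsions were studied by A.~Carey, V.~Mathai and J.~Lott \cite{CM,Ma,Lo}. Their equality was proved by D.~Burghelea, L.~Friedlander, T.~Kappeler and P.~McDonald \cite{BFKM} for unitary representations of determinant class. M.~Braverman, A.~Carey, M.~Farber and V.~Mathai \cite{BCFM} defined both torsions without the determinant class condition, as elements of the determinant line of Farber's extended cohomology \cite{Fa}. Their main theorem says that, in odd dimensions and for a unimodular Hermitian metric, the de Rham isomorphism takes one to the other:
\[
   \theta_*(\rho_\E)=\rho_{K,M}.
\]
They deduce it from the computation of the relative torsion by Burghelea, Friedlander and Kappeler \cite{BFK}. That computation requires the Witten deformation, the Helffer--Sj\"ostrand theory of the small spectrum, and asymptotic expansions for the determinants of the large spectrum. For covering spaces Zhang \cite{Zh} found a second proof, also based on the Witten deformation. The papers \cite{BFK,Zh} cover even dimensions and non-unimodular metrics as well. We do not consider these cases.

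The purpose of this paper is to prove the theorem of \cite{BCFM}, in its full generality, with no analysis beyond elliptic regularity and the small time behavior of the heat kernel on a closed manifold. No parameter tends to infinity, no metric degenerates, and no boundary value problem appears. We do not have to compute the torsion of any particular manifold, not even of the circle.

The logarithm $r$ of the ratio of the torsions is expressed through the cone of the Whitney map from cochains to forms. Suppose that two manifolds are cut along the same hypersurface and their right halves are exchanged. The exchange can be made continuously, by rotating the two copies of a collar into each other. The cone has a local contraction, so a cut-off function on the collar can be corrected to a chain map $p$. We write the rotation as a product of three elementary matrices and insert $p$ into their off-diagonal entries. This turns the deformation into a conjugation, and the variation of $r$ vanishes because elementary matrices have determinant one. So the exchange does not affect $r$ (Theorem~\ref{T:paste}), and a few lines of Morse theory give $r=0$ (Theorem~\ref{T:main}).

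Several ingredients come from earlier work. The variation formula is the computation of \cite{RS}. The use of a cone to avoid the determinant class condition is due to Carey, Mathai and A.~Mishchenko \cite{CMM}, see also \cite{BFK}; they take the cone of a regularized integration map. Whitney forms were applied to torsion in \cite{Mu78}. The final reduction by surgery is that of \cite{Ch,Mu78}, in the spirit of the cutting and pasting invariants of \cite{KKNO}. Unitary maps mixing two copies of a collar were used by U.~Bunke \cite{Bu} for the $\eta$-invariant. The closest argument for torsion is that of M.~Lesch \cite{Le}, who converts Vishik's moving boundary conditions into a family of differentials with fixed domain. Lifting a matrix by lifting its elementary factors is a familiar device of algebraic $K$-theory. What appears to be new is its application to the chain map $p$. From \cite{BCFM} we take only the definitions.

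\tableofcontents

\section{Determinant lines and $L^2$ torsions}\label{S:prelim}

In this section we recall the definitions of \cite{BCFM} and list the standard facts which will be used.

\subsection{Determinant lines}
Let $\A$ be a von Neumann algebra with a finite, normal and faithful trace $\tau$. All operators below are $\A$-linear and continuous. An automorphism $S$ of a finitely generated Hilbertian $\A$-module $M$ can be joined to the identity by a smooth path $S_u$ of automorphisms, $S_0=1$, $S_1=S$. Its Fuglede--Kadison determinant is given by
\[
   \log\Det S=\int_0^1\Re\tau(\dot S_uS_u^{-1})\,du .
\]
It is multiplicative and equals one on block triangular matrices with identity diagonal blocks. The line $\det M$ is spanned by the admissible scalar products on $M$, subject to the relations
\begin{equation}\label{E:det}
   \langle S\,\cdot\,,S\,\cdot\,\rangle=(\Det S)^{-1}\br,
\end{equation}
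cf.\ \cite{CFM}.

\subsection{Determinant line of the extended cohomology}\label{SS:ext}
By a \emph{finite complex} we mean a cochain complex $(C,\p)$ of finite length, consisting of finitely generated Hilbertian modules with chosen scalar products. Let $Z^i\subset C^i$ be the kernel of $\p$ and let $Q^i=C^i/Z^i$. The extended cohomology is $\calH^i(C)=(\p:Q^{i-1}\to Z^i)$, and $\det\calH^i(C)=\det Z^i\otimes(\det Q^{i-1})^*$. The induced scalar products define the elements
\[
   \xi_i=\frac{\br_{Z^i}}{\br_{Q^{i-1}}},\qquad
   \rho_C=\bigotimes_i\xi_i^{(-1)^i}\ \in\ \det\calH^*(C)=\bigotimes_i\big(\det\calH^i(C)\big)^{(-1)^i}.
\]

A homotopy equivalence $f:C\to C'$ induces bijections of the quotients $Z^i/\p Q^{i-1}$. Hence the sequences
\begin{equation}\label{E:Li}
   L_i:\qquad 0\to Q^{i-1}\xrightarrow{\ (f,-\p)\ }Q'^{\,i-1}\oplus Z^i\xrightarrow{\ \p+f\ }Z'^{\,i}\to0
\end{equation}
are exact. The push-forward $f_*:\det\calH^i(C)\to\det\calH^i(C')$ is defined by this sequence, cf.\ \cite[\S5]{BCFM}. Namely, it takes $\br_{Z^i}/\br_{Q^{i-1}}$ to $\br_{Z'^i}/\br_{Q'^{i-1}}$ whenever the scalar products on the two end terms of \eqref{E:Li} are those induced from the middle term.

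\subsection{The combinatorial torsion}\label{SS:comb}
Let $X$ be a closed manifold of odd dimension $n$ and let $\E$ be a flat bundle over $X$ whose fiber is a finitely generated Hilbertian module $M\ne0$. A Hermitian metric $h$ on $\E$ is \emph{unimodular} if the section of the flat line bundle $\det\E$ which it defines is parallel. We consider only such metrics. The holonomy of $\E$ then has determinant one. Conversely, every parallel positive section of $\det\E$ comes from a unimodular metric: multiply any metric by a suitable function.

We allow $X$ to be non-orientable or disconnected; all constructions are made on each component. For connected $X$ with fundamental group $\pi$ and a finite cell decomposition $K$, set $C^*(K;M)=\Hom_{\ZZ[\pi]}(C_*(\widetilde K),M)$. Lifts of the cells and a scalar product on $M$ make this a finite complex. The \emph{combinatorial torsion} is $\rho_{K,M}=\rho_{C^*(K;M)}$. The choices do not matter, since the holonomy has determinant one and $\chi(X)=0$.

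Let $(\Omega,d)$ be the complex of smooth forms on $X$ with values in $\E$. There is a $\ZZ[\pi]$-chain equivalence $i_K$, canonical up to homotopy, from $C_*(\widetilde K)$ to the smooth singular chains of $\widetilde X$. The de Rham map $\theta:\Omega\to C^*(K;M)$ integrates a form over the chains $i_K(e)$. For a smooth triangulation these are the simplices themselves.

\subsection{Facts from analysis}\label{SS:analysis}
Fix a Riemannian metric $g$ and a metric $h$. Let $\Delta$ be the Laplacian of $\Omega$ and let $\Omega_{(s)}$, $s\in\ZZ$, be the Sobolev completions of the Fr\'echet space $\Omega$. An operator has \emph{order} $k$ if it is bounded from $\Omega_{(s+k)}$ to $\Omega_{(s)}$ for all $s$. It is \emph{smoothing} if it has every order. These operator norms define the topology on the smoothing operators. We use the following facts. See \cite[\S2]{BFKM} for elliptic theory in Hilbertian bundles, and \cite[Ch.~2]{BGV} for the construction of the heat kernel, in which the rank of the bundle plays no role.

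\begin{enumerate}
\item[(A1)] A formally self-adjoint first order elliptic differential operator $F$ is self-adjoint on the domain $\Omega_{(1)}$. If $\omega$ and $F\omega$ lie in $\Omega_{(s)}$, then $\omega\in\Omega_{(s+1)}$.
\item[(A2)] A smoothing operator $S$ has a smooth kernel. Integrating its $\tau$-trace over the diagonal gives a continuous functional $\Tr$, and $\Tr(AS)=\Tr(SA)$ for every $A$ of finite order.
\item[(A3)] As $t\to0$, the kernel of $e^{-t\Delta}$ and all its derivatives tend to zero uniformly on compact sets away from the diagonal. On the diagonal it has an asymptotic expansion $t^{-n/2}\sum_{k\ge0}a_kt^k$. Both statements hold uniformly in compact smooth families of metrics, and the $a_k$ depend smoothly on the parameter.
\end{enumerate}

\subsection{The analytic torsion}
For $\eps>0$ let $P$ be the spectral projection of $\Delta$ for $[0,\eps]$. Its image $\Omega_\eps\subset\Omega$ is a finite complex, cf.\ \cite[Th.~5.1]{Sh}, and $\calH^*(\Omega_\eps)$ is the extended de Rham cohomology. Let $\zeta_j(s)$ be the meromorphic continuation of $\Gamma(s)^{-1}\int_0^\infty t^{s-1}\Tr\big((1-P)e^{-t\Delta}|_{\Omega^j}\big)\,dt$. The \emph{analytic torsion} is
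\[
   \rho_\E=\rho_{(\eps,\infty)}\cdot\rho_{\Omega_\eps},\qquad
   \log\rho_{(\eps,\infty)}=\frac12\sum_j(-1)^jj\,\zeta_j'(0),
\]
cf.\ \cite[\S12]{BCFM}. The restriction $\theta_\eps$ of $\theta$ to $\Omega_\eps$ is a homotopy equivalence (this will be reproved in Section~\ref{S:rel}), and $\theta_*$ denotes its push-forward.

\subsection{Facts from topology}\label{SS:topology}
We use three classical results.
\begin{enumerate}
\item[(T1)] A compact smooth manifold has a smooth triangulation, which may be prescribed on the boundary \cite[\S10]{Mun}.
\item[(T2)] The identity map of $X$ has zero Whitehead torsion with respect to any two finite cell decompositions. For smooth triangulations this is due to Whitehead, cf.\ \cite{Mi66}; the general case is \cite{Chap}.
\item[(T3)] A compact $(n+1)$-manifold has a non-negative Morse function with distinct critical values whose zero set is the boundary, as a regular level. At a critical point of index $k$ the level set changes by a surgery. Inside a coordinate ball $S^{k-1}\times D^{n-k+1}$ is replaced by $D^k\times S^{n-k}$, and the complements of these pieces are identified by the gradient flow \cite[\S\S2,\,3]{Mi65}.
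\end{enumerate}

\section{Torsion of an acyclic elliptic complex}\label{S:var}

In this section we prove the Ray--Singer variation formula in the form in which we need it. The operator generating the deformation is only required to be continuous on smooth sections.

\subsection{The setting}
Let $V=\Omega\oplus L$, where $L$ is a finitely generated graded module with a scalar product. We allow $X=\emptyset$, so that $V=L$. The notions of Subsection~\ref{SS:analysis} extend to $V$, with $V_{(s)}=\Omega_{(s)}\oplus L$. Let $N$ be multiplication by $j$ in degree $j$, and set $\Str S=\Tr((-1)^NS)$.

A differential $D$ on $V$ is \emph{elliptic} if, up to an operator of order zero, it is a first order differential operator $d'$ on $\Omega$ with $d'+d'^*$ elliptic. It is \emph{acyclic} if $D\kappa+\kappa D=1$ for some continuous operator $\kappa$ of degree $-1$ on the Fr\'echet space $V$. For a finite complex this just means exactness. A family $D_u$, $0\le u\le a$, is \emph{smooth} if it is smooth in all the operator norms $V_{(s+1)}\to V_{(s)}$.

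Let $D$ be elliptic and let $\square=(D+D^*)^2$. By (A1) and duality, the operators $D+D^*\pm i:V_{(s+1)}\to V_{(s)}$ are invertible for all $s$. So the norms $\|(1+\square)^{s/2}v\|$ are equivalent to the Sobolev norms, uniformly in smooth families. By the spectral theorem $e^{-t\square}$ has order zero uniformly in $t\ge0$. For $t>0$ it is smoothing, and each of its norms grows at most like a power of $1/t$ as $t\to0$.

Suppose that $E_t$, $0\le t\le1$, are operators such that $t\mapsto E_tv$ is a smooth curve in $V$ for every $v\in V$, and $(\p_t+\square)E_t$ is a bounded family of smoothing operators. Then Duhamel's formula gives
\begin{equation}\label{E:Duhamel}
   E_t-e^{-t\square}E_0=\int_0^te^{-(t-t')\square}(\p_{t'}+\square)E_{t'}\,dt'=O(t)
\end{equation}
in the space of smoothing operators.

\subsection{The torsion}
Suppose that $D$ is also acyclic. The spectral projection $\Pi$ of $\square$ for $[0,1]$ is smoothing and commutes with $D$, so $\Pi\kappa$ is a bounded contraction of $\Pi V$. Therefore $\|v\|\le c\,(\|Dv\|+\|D^*v\|)$ on $\Pi V$, and $\square$ is invertible. Hence $e^{-t\square}$ decays exponentially in the space of smoothing operators as $t\to\infty$. The decay is uniform in smooth families, since $\|(1+\square_u)^{-1}\|$ is continuous in $u$. For large $\Re s$ put
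\[
   \zeta(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\Str(Ne^{-t\square})\,dt .
\]
If $\zeta$ continues meromorphically to a half-plane containing $0$ and is regular at $0$, we define the \emph{torsion} $T(D)=T(V)$ by $\log T(D)=\frac12\zeta'(0)$. For a finite complex it is always defined, and it equals one if $\square=1$.

\begin{Prop}\label{P:var}
Let $D_u$, $0\le u\le a$, be a smooth family of acyclic elliptic differentials such that $\dot D_u=B_uD_u-D_uB_u$, where $B_u$ has degree zero and $(u,v)\mapsto B_uv$ is a continuous map $[0,a]\times V\to V$. Assume that, uniformly in $u$,
\[
   b(t,u):=\Re\Str(B_ue^{-t\square_u})=\sum_{k=0}^nb_k(u)\,t^{-k/2}+O(t^{1/2}),\qquad t\to0,
\]
with continuous $b_k$. If $T(D_0)$ is defined, then so is $T(D_a)$, and
\[
   \log T(D_a)-\log T(D_0)=-\int_0^ab_0(u)\,du .
\]
\end{Prop}

\begin{proof}
If $S$ is smoothing then so is $B_uS$, with bounds uniform in $u$. Thus $b(t,u)$ is well defined and decays exponentially as $t\to\infty$. In the formula
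\[
   e^{-t\square_{u'}}-e^{-t\square_u}=-\int_0^te^{-(t-t')\square_{u'}}(\square_{u'}-\square_u)e^{-t'\square_u}\,dt'
\]
one of the two times is at least $t/2$. So we may take traces, divide by $u'-u$ and pass to the limit, obtaining $\p_u\Str(Ne^{-t\square})=-t\Str(N\dot\square e^{-t\square})$.

The operator $\dot\square$ is the sum of $\dot DD^*+D^*\dot D$ and its adjoint. The operators $N$, $D$, $D^*$ commute with $e^{-t\square}$, and $[N,\dot D]=\dot D$. Hence (A2) gives
\begin{align*}
   \Str\big(N(\dot DD^*+D^*\dot D)e^{-t\square}\big)
   &=\Str(\dot DD^*e^{-t\square})\\
   &=\Str(BDD^*e^{-t\square})-\Str(DBD^*e^{-t\square})\\
   &=\Str(B\,\square\,e^{-t\square}).
\end{align*}
In the last step $D$ was moved past the smoothing operator $BD^*e^{-t\square}$; the operator $B$ is never moved. Thus $\p_u\Str(Ne^{-t\square})=2t\,\p_tb$. We integrate in $u$, and then by parts in $t$:
\[
   \zeta_{D_a}(s)-\zeta_{D_0}(s)=-\frac{2s}{\Gamma(s)}\int_0^\infty t^{s-1}\int_0^ab(t,u)\,du\,dt .
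\]
The integral is meromorphic for $\Re s>-1/2$, with at most a simple pole at $0$, of residue $\int_0^ab_0\,du$. Since $s/\Gamma(s)=s^2+O(s^3)$, the claim follows.
\end{proof}

\begin{Cor}\label{C:conj}
Let $D$ be an acyclic elliptic differential whose torsion is defined.
\begin{enumerate}
\item[(a)] If $y:L\to\Omega$ has degree zero, then conjugation of $D$ by the map $(\omega,c)\mapsto(\omega+yc,c)$ preserves the torsion.
\item[(b)] If $V$ is a finite complex and $S=\bigoplus S_j$ is an automorphism of degree zero, then
\begin{equation}\label{E:conj}
   \log T(SDS^{-1})=\log T(D)-\sum_j(-1)^j\log\Det S_j .
\end{equation}
Replacing the scalar product by $\langle S\,\cdot\,,S\,\cdot\,\rangle$ has the same effect on $T(D)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Take $D_u=S_uDS_u^{-1}$, where $S_u=1+uy$ in (a), and $S_u$ is a path from $1$ to $S$ in (b). In both cases $B_u=\dot S_uS_u^{-1}$ is smoothing, so $b(t,u)=\Re\Str B_u+O(t)$. In (a) we have $B_u=y$, which has zero diagonal blocks. In (b) we obtain the integral defining $\Det$.
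\end{proof}

\section{Torsion of a homotopy equivalence}\label{S:alg}

In this section all complexes are finite. We show that the effect of a homotopy equivalence on the elements $\rho_C$ is measured by the torsion of its cone. The remaining statements are von Neumann versions of well known properties of torsion, cf.\ \cite{Mi66,LR}.

\begin{Lem}\label{L:add}
Let $L'$ be a closed acyclic subcomplex of an acyclic complex $L$. Then $T(L)=T(L')\,T(L/L')$ for the induced scalar products.
\end{Lem}

\begin{proof}
On $L'\oplus L'^\perp$ the differential is $\left(\begin{smallmatrix}D'&a\\0&D''\end{smallmatrix}\right)$ with $D'a+aD''=0$. If $\kappa'$ is a contraction of $L'$, conjugation by $\left(\begin{smallmatrix}1&\kappa'a\\0&1\end{smallmatrix}\right)$ removes the entry $a$. Now apply \eqref{E:conj}.
\end{proof}

\subsection{The cone}
For a chain map $f:C\to C'$ set
\[
   \Cone(f)^j=C'^{\,j}\oplus C^{j+1},\qquad D(c',c)=(\p c'+fc,\,-\p c).
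\]
If $f$ is a homotopy equivalence, the cone is acyclic and we write $\ell(f)=\log T(\Cone(f))$. Note that $\ell(\pm1)=0$. Indeed, conjugation by $\left(\begin{smallmatrix}1&0\\ \pm\p&1\end{smallmatrix}\right)$ turns the differential of $\Cone(\pm1)$ into $\left(\begin{smallmatrix}0&\pm1\\0&0\end{smallmatrix}\right)$, for which $\square=1$.

\begin{Prop}\label{P:alg}
Let $f:C\to C'$ and $f':C'\to C''$ be homotopy equivalences. Then:
\begin{enumerate}
\item[(a)] $\ell(f)$ depends only on the homotopy class of $f$;
\item[(b)] $\ell(f'f)=\ell(f')+\ell(f)$;
\item[(c)] $\rho_{C'}=e^{\ell(f)}\,f_*(\rho_C)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Conjugation of the cone by $\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ replaces $f$ by $f-\p y-y\p$.

(b) Let $F=\left(\begin{smallmatrix}f&-1\\0&f'\end{smallmatrix}\right):C\oplus C'\to C'\oplus C''$. Lemma~\ref{L:add} gives $\ell(F)=\ell(f)+\ell(f')$. On the other hand,
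\[
   \begin{pmatrix}1&0\\f'&1\end{pmatrix}F\begin{pmatrix}1&0\\f&1\end{pmatrix}
   =\begin{pmatrix}0&-1\\f'f&0\end{pmatrix},
\]
so $\ell(F)=\ell(f'f)+\ell(-1)$ by \eqref{E:conj}.

(c) Filter $C$ by the subcomplexes $\cdots\to C^{i-1}\to Z^i\to0$, and filter $C'$ in the same way. The successive quotients of the resulting filtration of $\Cone(f)$ are the exact sequences $L_i$ of \eqref{E:Li}, placed in degrees $i-2$, $i-1$, $i$. By Lemma~\ref{L:add} it is enough to show that
\[
   T(L_i)=(\xi_i'/f_*\xi_i)^{(-1)^i}.
\]
We check this for arbitrary scalar products on the end terms of $L_i$. If they are induced from the middle term, both sides equal one. If one of them is replaced by $\langle S\,\cdot\,,S\,\cdot\,\rangle$, both sides are multiplied by $(\Det S)^{-(-1)^i}$, by \eqref{E:conj} and \eqref{E:det}.
\end{proof}

\begin{Lem}\label{L:simple}
In the setting of Subsection~\ref{SS:comb}, let $a:C_*(\widetilde K)\to C_*(\widetilde K')$ be a chain equivalence with zero Whitehead torsion. Then the induced map $a^*:C^*(K';M)\to C^*(K;M)$ satisfies $\ell(a^*)=0$.
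\end{Lem}

\begin{proof}
Up to a shift and signs, $\Cone(a^*)$ is obtained by applying $\Hom_{\ZZ[\pi]}(\,\cdot\,,M)$ to the cone of $a$. Call a complex $\ZZ[\pi]\xrightarrow{1}\ZZ[\pi]$ elementary; it gives a finite complex with torsion one. After adding elementary complexes, the cone of $a$ becomes isomorphic to a sum of elementary complexes. The hypothesis means that the matrices $S_j$ of such an isomorphism satisfy $\sum(-1)^j[S_j]=0$ in $\Wh(\pi)$. Since the holonomy has determinant one, $\Det$ is well defined on $\Wh(\pi)$. The lemma follows from \eqref{E:conj}.
\end{proof}

\section{The Whitney map and its cone}\label{S:Whitney}

In this section we prove the de Rham theorem with control of supports. The construction is classical, cf.\ \cite{Wh}; the homotopy is a variant of Dupont's \cite{Du}.

\subsection{The Whitney map}\label{SS:W}
Let $K$ be a smooth triangulation of $X$. We call $K$ \emph{fine} if, for some Riemannian metric, the largest diameter $m$ of a simplex is less than the injectivity radius. Any smooth triangulation becomes fine after enough barycentric subdivisions.

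Write $(C,\delta)$ for $C^*(K;M)$. We regard the value $c(\sigma)$ of a cochain on an oriented simplex $\sigma$ as a vector in the fiber of $\E$ at the barycenter $b_\sigma$. Then a cochain has a support in $X$ and can be multiplied by functions on $X$. We give $C$ the scalar product $\sum_\sigma h(c(\sigma),c'(\sigma))$. Since $h$ is unimodular and $\chi(X)=0$, formula \eqref{E:conj} shows that this gives the same numbers $\ell$ as the scalar product of Subsection~\ref{SS:comb}.

Choose a smooth partition of unity $\{\psi_v\}$ subordinate to the open stars of the vertices. For $\sigma=[v_0,\dots,v_k]$ the form
\[
   w_\sigma=k!\sum_{i=0}^k(-1)^i\psi_{v_i}\,d\psi_{v_0}\wedge\dots\wedge\widehat{d\psi_{v_i}}\wedge\dots\wedge d\psi_{v_k}
\]
is supported in the open star of $\sigma$. From $\sum\psi_v=1$ one gets
\begin{equation}\label{E:dw}
   dw_\sigma=\sum_{\sigma'}[\sigma':\sigma]\,w_{\sigma'},
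\end{equation}
where $[\sigma':\sigma]$ are the incidence numbers. Extend $c(\sigma)$ to a parallel section over the star and put $Wc=\sum_\sigma w_\sigma\otimes c(\sigma)$. By \eqref{E:dw}, $W:C\to\Omega$ is a chain map. Its cone $\Cone(W)=\bigoplus_j\Omega^j\oplus C^{j+1}$ has the differential
\[
   D(\omega,c)=(d\omega+Wc,\,-\delta c).
\]
It differs from $d\oplus0$ by a smoothing operator, so it is elliptic. It does not depend on $g$ or $h$.

We say that an operator has \emph{propagation} at most $m$ if it enlarges supports at most to their closed $m$-neighborhoods. This holds for $\theta$, $W$ and $D$.

\begin{Prop}\label{P:dR}
Let $K$ be fine. Then $\theta W=1$ and $1-W\theta=dH+Hd$, where $H$ is a continuous operator on $\Omega$ of propagation at most $m$. Consequently
\[
   \kappa(\omega,c)=\big(H(1-W\theta)\omega,\ \theta\omega\big)
\]
is a contraction of $\Cone(W)$ of propagation at most $3m$.
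\end{Prop}

\begin{proof}
The open star of $\sigma$ meets no other simplex of the same dimension. So $\theta W$ multiplies $c(\sigma)$ by the number $\int_\sigma w_\sigma$. For a vertex this number is one. By \eqref{E:dw} and the Stokes formula it is the same for a simplex and for its faces. Thus $\theta W=1$.

Let $U\subset X\times X$ be the set of pairs $(y,x)$ whose distance is less than the injectivity radius, and let $p_1,p_2$ be its projections. The short geodesics give a smooth homotopy from $p_1$ to $p_2$, which identifies the flat bundles $p_1^*\E$ and $p_2^*\E$. Integration along this homotopy gives an operator $\eta$ from forms on $X$ to forms on $U$, with $d\eta+\eta d=p_2^*-p_1^*$. For a form $\alpha$ on $U$ with values in $p_2^*\E$ put
\[
   I\alpha=\sum_\sigma w_\sigma\wedge\int_{y\in\sigma}\alpha\ \in\ \Omega .
\]
In the integral the differentials $dy$ are written on the left, and the result is a form in $x$ on the open star of $\sigma$. The Stokes formula reads
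\[
   \int_\sigma d\alpha=\int_{\p\sigma}\alpha+(-1)^{\dim\sigma}d\int_\sigma\alpha .
\]
Together with \eqref{E:dw} it shows that $I$ commutes with $d$. Only vertices contribute to $Ip_2^*$, so $Ip_2^*=1$, while $Ip_1^*=W\theta$. Hence $H=I\eta$ is the required homotopy. The value of $H\omega$ at $x$ involves $\omega$ only along geodesics of length at most $m$ which end at $x$.

Finally, $1-W\theta$ is an idempotent chain map which vanishes on the image of $W$. This gives $D\kappa+\kappa D=1$.
\end{proof}

\section{The relative torsion}\label{S:rel}

In this section we identify the ratio of the two $L^2$ torsions with the torsion of $\Cone(W)$ and show that it depends only on $X$ and $\E$. By Proposition~\ref{P:alg}(c),
\begin{equation}\label{E:r}
   \theta_*(\rho_\E)=e^{r}\,\rho_{K,M},\qquad\text{where}\quad r=\log\rho_{(\eps,\infty)}-\ell(\theta_\eps).
\end{equation}

\begin{Prop}\label{P:cone}
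If $K$ is a fine triangulation, then $r=\log T(\Cone(W))$ for all $g$, $h$ and $\eps$.
\end{Prop}

\begin{proof}
The operator $y=d^*\Delta^{-1}(1-P)W:C\to\Omega$ satisfies $W-PW=dy+y\delta$. Consider $W_\eps=PW$ as a map $C\to\Omega_\eps$. It is a homotopy inverse of $\theta_\eps$, the homotopies being $\theta y$ and $PH$. So $\ell(W_\eps)=-\ell(\theta_\eps)$ by Proposition~\ref{P:alg}.

The conjugation of Corollary~\ref{C:conj}(a) takes $\Cone(W)$ to the cone of $PW:C\to\Omega$. The latter is the orthogonal sum of $\Cone(W_\eps)$ and $(1-P)\Omega$. Hence its torsion is defined and has logarithm $\ell(W_\eps)+\log\rho_{(\eps,\infty)}=r$. By the corollary, applied to $-y$, the same holds for $\Cone(W)$.
\end{proof}

\begin{Prop}\label{P:indep}
The number $r$ does not depend on the cell decomposition $K$, on $\eps$, on $g$, or on the unimodular metric $h$.
\end{Prop}

\begin{proof}
We may assume that $X$ is connected. Let $K'$ be a fine triangulation, with de Rham map $\theta'$. Let $a:C_*(\widetilde K)\to C_*(\widetilde K')$ be induced by a cellular approximation of the identity of $X$. Then $i_K$ is chain homotopic to $i_{K'}a$. Integrating over the chain homotopy, we see that $\theta_\eps$ is homotopic to $a^*\theta'_\eps$. In particular it is a homotopy equivalence, and $\ell(\theta_\eps)=\ell(\theta'_\eps)$ by (T2), Lemma~\ref{L:simple} and Proposition~\ref{P:alg}. So $r$ is independent of $K$, and by Proposition~\ref{P:cone} also of $\eps$.

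Now fix a fine triangulation and two pairs of metrics $(g_0,h_0)$, $(g_1,h_1)$. Write $h_1=h_0(A\,\cdot\,,\cdot\,)$. By unimodularity the function $\Det A$ is constant. Put $g_u=(1-u)g_0+ug_1$ and $h_u=h_0(A^u\,\cdot\,,\cdot\,)$, and let $\Delta_u$ be the Laplacian of these metrics. The corresponding scalar product on $\Cone(W)$ is $\langle S_u\,\cdot\,,S_u\,\cdot\,\rangle_0$, where $S_u$ is a bundle automorphism on forms and equals $A^{u/2}$ on cochains.

We apply Proposition~\ref{P:var} to $D_u=S_uDS_u^{-1}$, with the fixed scalar product $\br_0$. Its Laplacian differs from $S_u(\Delta_u\oplus0)S_u^{-1}$ by a smoothing operator. So \eqref{E:Duhamel} holds for $E_t=S_u(e^{-t\Delta_u}\oplus1)S_u^{-1}$, and
\[
   b(t,u)=\Re\Str\big(S_u^{-1}\dot S_u\,e^{-t\Delta_u}\big|_\Omega\big)-\frac12\sum_\sigma(-1)^{\dim\sigma}\log\Det A(b_\sigma)+O(t).
\]
Since $n$ is odd, the expansion of the first term has no constant term, by (A3). The sum is a multiple of $\chi(X)=0$. Thus $b_0=0$.
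\end{proof}

We may therefore write $r=r(X,\E)$, or simply $r(X)$. This number is invariant under diffeomorphisms covered by isomorphisms of flat bundles, and it is additive under disjoint unions.

\section{Cutting and pasting}\label{S:paste}

This section contains the main step of the proof.

\subsection{The setting}
Let $X_1^-,X_2^-,X_1^+,X_2^+$ be compact $n$-manifolds with the same boundary $Y$. Suppose that each carries a flat bundle with fiber $M$ and a parallel positive section of its determinant line, and that these data are identified over $Y$. They extend as a product over a cylinder, and hence to the four closed manifolds
\[
   X_{ij}=X_i^-\cup\big(Y\times[-6,6]\big)\cup X_j^+ .
\]
Let $x$ be the coordinate in $[-6,6]$, extended to $X_i^-$ and $X_j^+$ by the constants $-6$ and $6$.

\begin{Thm}\label{T:paste}
One has $r(X_{11})+r(X_{22})=r(X_{12})+r(X_{21})$.
\end{Thm}

The proof occupies the rest of the section.

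\subsection{The two cones}
On the manifolds $X_{ij}$ we choose metrics $g$ and $h$, triangulations and partitions of unity which depend only on $i$ over $\{x<5\}$ and only on $j$ over $\{x>-5\}$. We take $g$ to be a product on the cylinder. To get the triangulations, we triangulate the cylinder, extend over the four pieces by (T1), and subdivide barycentrically until $m$ is less than $1/4$ and less than the four injectivity radii.

Let $(V,D)$ and $(V',D')$ be the cones of the Whitney maps of $X_{11}\sqcup X_{22}$ and $X_{12}\sqcup X_{21}$. By Proposition~\ref{P:cone} we must show that $T(D)=T(D')$.

Let $V_0$ be the space of elements of the cone of $X_{11}$ with support in $\{|x|<5\}$. The elements of $V$, or of $V'$, with support in $\{|x|<5\}$ form a copy of $V_0\oplus V_0$. We write operators on this space as $2\times2$ matrices. Call an element \emph{inner} if it is supported in $\{|x|\le4\}$ and \emph{outer} if it is supported in $\{|x|\ge3\}$. Every element is a sum of an inner and an outer one. On inner elements both $D$ and $D'$ act in each component as the differential $D_{11}$ of the cone of $X_{11}$.

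We fix three smooth functions of $x$:
\begin{itemize}
\item $\varphi$ equals $0$ for $x\le-1$ and $1$ for $x\ge1$;
\item $\beta$ equals $1$ for $|x|\le2$ and has support in $\{|x|<3\}$;
\item $\gamma$ equals $1$ for $|x|\le3$ and has support in $\{|x|<4\}$.
\end{itemize}

\subsection{A cut-off which is a chain map}
Call an operator \emph{concentrated} if it kills the elements supported in $\{|x|\ge2\}$ and its values are supported in $\{|x|\le2\}$. Such operators form an algebra, stable under left and right multiplication by functions. Let $\kappa$ be the contraction of Proposition~\ref{P:dR} for $X_{11}$, and set
\[
   p=D_{11}\,\varphi\kappa+\varphi\kappa\,D_{11}=\varphi+[D_{11},\varphi]\,\kappa .
\]
The first expression shows that $p$ commutes with $D_{11}$. The second shows that $p-\varphi$ is concentrated, since $m<1/4$. In particular, $p$ preserves $V_0$ and takes inner elements to inner elements.

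\subsection{The deformation}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $0\le u\le\pi/2$ consider the polynomial matrix
\[
   G_u(z)=\begin{pmatrix}1&-z\tan\frac u2\\0&1\end{pmatrix}
          \begin{pmatrix}1&0\\z\sin u&1\end{pmatrix}
          \begin{pmatrix}1&-z\tan\frac u2\\0&1\end{pmatrix}\in SL_2(\RR[z]).
\]
It satisfies $G_0(z)=1$, $G_u(0)=1$ and $G_u(1)=e^{uJ}$. Define automorphisms of $V_0\oplus V_0$ by
\[
   R_u=e^{u\varphi J},\qquad S_u=R_u^{-1}\,G_u(p).
\]
The matrix function $R_u$ is orthogonal and agrees with $G_u(\varphi)$ for $|x|\ge1$. The operators $G_u(p)^{\pm1}-G_u(\varphi)^{\pm1}$ are concentrated. Hence so are $S_u^{\pm1}-1$, and $S_u$ extends to an automorphism of the Fr\'echet space $V$ which fixes the outer elements. Put
\[
   D_u=S_uDS_u^{-1}.
\]
This is an acyclic differential on $V$, and $D_0=D$. Since $G_u(p)$ commutes with $D$ on inner elements, we have
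\begin{equation}\label{E:Du}
   D_u=R_u^{-1}DR_u\ \text{ on inner elements},\qquad D_u=D\ \text{ on outer elements}.
\end{equation}
In other words $D_u=R_u^{-1}DR_u\gamma+D(1-\gamma)$, and $p$ has dropped out of the formula. We see that $D_u$ differs from $(d+u\,d\varphi\wedge J)\oplus0$ by a smooth family of smoothing operators. The operator $d\varphi\wedge J$ has order zero, so $D_u$ is a smooth family of elliptic differentials.

The matrix $R_{\pi/2}$ equals $1$ for $x\le-1$ and sends $(v_1,v_2)$ to $(-v_2,v_1)$ for $x\ge1$. It therefore extends to a unitary isomorphism $\Psi:V\to V'$, which is the identity over $X_1^-$, $X_2^-$, $X_1^+$ and minus the identity over $X_2^+$. By \eqref{E:Du} the equality $\Psi D_{\pi/2}=D'\Psi$ holds both on inner and on outer elements. Thus
\begin{equation}\label{E:end}
   T(D_{\pi/2})=T(D').
\end{equation}

\subsection{The variation of the torsion}
We apply Proposition~\ref{P:var} with $B_u=\dot S_uS_u^{-1}$. This operator is concentrated, so $\beta B_u=B_u$. On $V_0\oplus V_0$ we have
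\[
   \widetilde B:=R_uB_uR_u^{-1}=-\varphi J+(\dot G_uG_u^{-1})(p).
\]
The polynomial matrix $\dot G_uG_u^{-1}$ has zero trace, because $\det G_u=1$. Therefore
\begin{equation}\label{E:traceless}
   \widetilde B_{11}+\widetilde B_{22}=0 .
\end{equation}

It remains to see that for small $t$ the heat operator acts in the same way on the two copies of the cylinder. Let $\Delta$ be the Laplacian of $X_{11}$, and let $e_t=e^{-t\Delta}\oplus1$ act on the cone of $X_{11}$. Define operators on $V$ by
\[
   E_t=R_u^{-1}\begin{pmatrix}\gamma e_t\beta&0\\0&\gamma e_t\beta\end{pmatrix}R_u .
\]
They have order zero uniformly in $t$ and $u$, and $E_0=\beta$. Up to a smoothing operator, $\square_u$ is the Laplacian of $d+u\,d\varphi\wedge J$ on forms and zero on cochains. Over $\{|x|<5\}$ this Laplacian is $R_u^{-1}\Delta R_u$. Hence, up to a bounded family of smoothing operators,
\[
   (\p_t+\square_u)E_t=R_u^{-1}\big([\Delta,\gamma]\,e^{-t\Delta}\beta\oplus0\big)R_u .
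\]
The coefficients of $[\Delta,\gamma]$ vanish near the support of $\beta$, so the right hand side is also a bounded family of smoothing operators, by (A3). From (A2) and \eqref{E:Duhamel} we obtain, uniformly in $u$,
\[
   \Str(B_ue^{-t\square_u})=\Str(B_ue^{-t\square_u}\beta)=\Str(B_uE_t)+O(t).
\]
Conjugation by the matrix function $R_u$ does not change the trace of a kernel on the diagonal. So, by \eqref{E:traceless},
\[
   \Str(B_uE_t)=\Str\big((\widetilde B_{11}+\widetilde B_{22})\,\gamma e_t\beta\big)=0 .
\]
Thus $b(t,u)=O(t)$, and Proposition~\ref{P:var} gives $T(D_{\pi/2})=T(D)$. Together with \eqref{E:end} this proves Theorem~\ref{T:paste}. \qed

\section{The Cheeger--M\"uller type theorem}\label{S:main}

In this section we deduce from Theorem~\ref{T:paste} that $r$ vanishes, first for products of spheres and then in general. For $1\le k\le n$ we use the manifolds
\[
   P_k^-=S^{k-1}\times D^{n-k+1},\qquad P_k^+=D^k\times S^{n-k},
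\]
which have the common boundary $S^{k-1}\times S^{n-k}$. Their union is $S^n$, and their doubles are $S^{k-1}\times S^{n-k+1}$ and $S^k\times S^{n-k}$.

\begin{Lem}\label{L:spheres}
For the trivial bundle with fiber $M$ one has $r(S^n)=0$ and $r(S^k\times S^{n-k})=0$ for $0\le k\le n$.
\end{Lem}

\begin{proof}
Write $s=r(S^n)$ and $r_k=r(S^k\times S^{n-k})$. Theorem~\ref{T:paste} with $X_1^\pm=P_k^-$ and $X_2^\pm=P_k^+$ gives $r_{k-1}+r_k=2s$. Since $S^0$ consists of two points, $r_0=2s$. Hence $r_k=2s$ for even $k$ and $r_k=0$ for odd $k$. But $n$ is odd and $r_n=r_0$, so $s=0$.
\end{proof}

\begin{Thm}\label{T:main}
Let $X$ be a closed Riemannian manifold of odd dimension with a finite cell decomposition $K$. Let $\E$ be a flat bundle over $X$ whose fiber $M$ is a finitely generated Hilbertian $\A$-module, and let $h$ be a unimodular Hermitian metric on $\E$. Then
\[
   \theta_*(\rho_\E)=\rho_{K,M}
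\]
in the determinant line of the extended cohomology. In particular, $\rho_\E$ is the same for all Riemannian metrics and all unimodular Hermitian metrics.
\end{Thm}

\begin{proof}
Pull back $\E$ and $h$ to $X\times[0,1]$ and choose a Morse function on this manifold as in (T3). Every regular level is a closed $n$-manifold with a flat bundle and a unimodular metric, so $r$ is defined for it. The lowest level is $X\sqcup X$, and the high levels are empty. Between critical values the gradient flow identifies the levels together with their flat bundles.

At a critical point of index $0$ or $n+1$ a sphere with trivial bundle appears or disappears. By Lemma~\ref{L:spheres} this does not change $r$.

At a critical point of index $1\le k\le n$ the level changes from $X'\cup P_k^-$ to $X'\cup P_k^+$. The flow identifies the flat bundles over the two copies of $X'$. A flat trivialization over the coordinate ball trivializes the bundles over $P_k^\pm$, compatibly with this identification on the common boundary. Theorem~\ref{T:paste} with $X_1^-=X'$, $X_2^-=X_1^+=P_k^-$ and $X_2^+=P_k^+$ gives
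\[
   r(X'\cup P_k^-)+r(S^n)=r(X'\cup P_k^+)+r(S^{k-1}\times S^{n-k+1}),
\]
where the bundles over the sphere and the product of spheres are trivial. By Lemma~\ref{L:spheres}, $r$ is again unchanged.

Hence $2r(X)=r(\emptyset)=0$, and the theorem follows from \eqref{E:r}.
\end{proof}

\end{document}
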